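\documentclass{ws-procs9x6}

\usepackage{amsmath}

\begin{document}

\title{Kinematic reflections and exotic baryon signals in
$\gamma N \to K \overline{K} N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\abstracts{
We derive a bound on the structures that non-exotic mechanisms can produce in
the $KN$ invariant mass distribution of $\gamma N \to K\overline{K}N$.
It covers tree-level backgrounds with meson resonances, hyperon resonances,
crossed-channel exchanges, and all their interferences, and it is independent
of couplings, phases, masses, and widths.
When the edge of phase space is tapered off, the Fourier components of the
distribution in $M_{KN}^2$ are exponentially small beyond the frequency $n/D$.
Here $D$ is the half-size of the region analyzed, and $n$ counts the poles and
powers of momenta in the background.
This threshold is asymptotically exact.
We also give a bound for dressed propagators and any number of resonances, and
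we show that the taper cannot be omitted.
}

The search for the exotic baryon $\Theta(1540)$ was set off by narrow peaks in
the $KN$ invariant mass distribution of double kaon
photoproduction\cite{LEPS03,CLAS03}.
The CLAS signal disappeared with higher statistics\cite{CLAS06}, but new
searches are being pursued\cite{LEPS25,Xu26}.
Any such search has to decide whether a peak in the exotic channel can be a
kinematic reflection of ordinary resonances in the other two channels.
Dzierba {\it et al.}\cite{DKST04}, following an early study of
$\pi^- p \to K^- X$\cite{And69}, argued that the $f_2$, $a_2$, and $\rho_3$
mesons can generate an enhancement near 1540~MeV.
This was disputed in Ref.~\refcite{Hicks05}.
Oh, Nakayama, and Lee\cite{ONL05,ONL06} found in an effective Lagrangian model
that the tensor mesons give only a small and broad contribution, and concluded
that a sharp peak is unlikely to be a reflection.
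(See also Ref.~\refcite{Titov04}, and Ref.~\refcite{MO10} for the effects of
experimental cuts on a deuteron target.)
These calculations use particular diagrams and couplings, so they leave open
whether another choice could produce a sharp peak.

A second motivation comes from heavy hadron decays, where the BaBar and LHCb
Collaborations developed a model-independent test of
reflections\cite{BaBar09,LHCb}.
It uses the fact that resonances of spin at most $J$ in one channel give no
Legendre moments above rank $2J$, and it assumes that only this channel contains
ordinary resonances.
In $\gamma N \to K\overline{K}N$ two channels do, and a narrow hyperon feeds
moments of all ranks in the $K\overline{K}$ decay angle.
The two kinds of bands also interfere.
For example, on a proton at $E_\gamma \approx 1.85$~GeV the $\phi$ and
$\Lambda(1520)$ bands cross at $M_{KN} \approx 1.54$~GeV, and their combined
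width in this variable is
$(M_\phi\Gamma_\phi + M_\Lambda\Gamma_\Lambda)/M_{KN} \approx 19$~MeV.
We are not aware of a general bound that covers this situation.

In this work, we obtain such a bound from causality, which makes resonance
amplitudes analytic above the real axis\cite{Toll56}.
Let $x$ and $y$ be the squared $K\overline{K}$ and $\overline{K}N$ masses.
A fixed $KN$ mass means $x+y=C$, and the interference of two bands, integrated
along this whole line, is
\begin{equation}
\int_{-\infty}^{\infty}
\frac{dx}{(M_1^2-x-iM_1\Gamma_1)\,(M_2^2-C+x+iM_2\Gamma_2)} = 0 ,
\label{idea}
\end{equation}
since both poles lie below the real axis.
Cancellations of this type are familiar from the non-factorizable corrections to
the production of unstable particles\cite{FKM94}.
Our task is to turn Eq.~(\ref{idea}) into an inequality that holds in a finite
phase space, with spins and exchange diagrams, uniformly in all parameters.

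We write the reaction as
$\gamma(k) + N(p) \to K(q_1) + \overline{K}(q_2) + N(p')$ and use the five
invariants
\begin{gather}
s=W^2=(k+p)^2, \qquad t_1=(k-q_1)^2, \qquad t_2=(p-p')^2, \nonumber\\
x=(q_1+q_2)^2, \qquad y=(q_2+p')^2 .
\end{gather}
The remaining two-particle invariants are
\begin{align}
(k-q_2)^2 &= t_2-t_1+2m_K^2-x, \nonumber\\
(k-p')^2 &= 2m_N^2-s-t_2+x, \nonumber\\
(p-q_1)^2 &= m_N^2+m_K^2-s-t_1+y, \nonumber\\
(p-q_2)^2 &= t_1-t_2+2m_N^2+m_K^2-y,
\label{crossed}
\end{align}
and $u = M_{KN}^2 = s+m_N^2+2m_K^2-x-y$.
At fixed $s,t_1,t_2$, therefore, $u$ is the only one that depends on both $x$
and $y$.

In the c.m.\ frame, with $z$ along the photon,
$d^3q/E = dE\,dq_z\,d\varphi$.
The energies and longitudinal momenta of $K$ and $N$ are linear in
$x,y,t_1,t_2$, and the mass shell condition for $\overline{K}$ fixes their
relative azimuth up to a sign.
This gives, at fixed $s$,
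\begin{equation}
d\sigma \propto I(x,y)\,
\frac{dx\,dy\,dt_1\,dt_2}{|\mathbf{q}_{1\perp}\times\mathbf{p}'_\perp|},
\qquad I=\sum|\mathcal{M}|^2 ,
\end{equation}
where the sum runs over the spins and the two signs.
Weighting the acceptance-corrected events by
$|\mathbf{q}_{1\perp}\times\mathbf{p}'_\perp|$ thus measures $I$.
We fix $s,t_1,t_2$ and choose any box
\begin{equation}
x=x_0+D\xi, \qquad y=y_0+D\eta, \qquad -1\le\xi,\eta\le1,
\end{equation}
inside the physical region, so that $u=u_0-D(\xi+\eta)$.
The yield in the box and the tapered $KN$ distribution are, with $a>0$,
\begin{align}
Y &= \int_{\rm box} d\xi\,d\eta\; I, \nonumber\\
f(u) &= \int_{\rm box} d\xi\,d\eta\; e^{-a(\xi^2+\eta^2)}\, I\;
\delta\bigl(u-u_0+D(\xi+\eta)\bigr).
\end{align}
A narrow peak shows up at large $\tau$ in the Fourier transform
\begin{equation}
F(\tau)=\int du\, f(u)\,e^{-i\tau(u-u_0)}
=\int_{\rm box} d\xi\,d\eta\; g(\xi)\,g(\eta)\,I ,
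\label{F}
\end{equation}
where $g(\zeta)=e^{i\kappa\zeta-a\zeta^2}$ and $\kappa=\tau D$.

By a background we mean a finite sum of tree diagrams and contact terms in which
no internal line carries $u$.
The spins are arbitrary.
The vertices are polynomials in the momenta, times arbitrary functions of
$s,t_1,t_2$ such as Regge factors.
Lines carrying $x$ or $y$ have poles at $M^2-iM\Gamma$ with $\Gamma\ge0$, and
lines carrying the invariants in Eq.~(\ref{crossed}) have real poles.
We also allow any products of form factors, each rational in one invariant other
than $u$, whose poles are real or at least $2D$ away from the real axis.
An example is $\Lambda^4/[\Lambda^4+(p_{\rm ex}^2-M^2)^2]$ with
$\Lambda^2\ge2D$.
No real pole may lie in the box.
This class contains vector meson, tensor meson, hyperon, and Drell diagrams,
which are the four types considered in Refs.~\refcite{ONL05} and
\refcite{ONL06}.

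The complexity of a background enters through one integer.
We say that a rational function $r(\zeta)$ has {\it order} $n$ if it is regular
on $[-1,1]$, has no pole with $0<{\rm Im}\,\zeta<2$, and has at most $n$ poles.
Poles are counted with multiplicity, including that at infinity, and those with
${\rm Im}\,\zeta\ge2$ are counted twice.
We say that $I$ has order $n$ if
\begin{equation}
I=P+Q, \qquad P(\cdot,\eta)\in V_1 \ \mbox{for all } \eta, \qquad
Q(\xi,\cdot)\in V_2 \ \mbox{for all } \xi,
\label{PQ}
\end{equation}
where $P$ and $Q$ are continuous and $V_1,V_2$ are linear spaces of rational
functions of order $n$.

Every background has a finite order.
Two internal lines of a five-point tree belong to disjoint pairs of external
particles, so no diagram has both an $x$ line and a $y$ line.
Let $\mathcal{M}_2$ collect the diagrams with a $y$ line and $\mathcal{M}_1$ all
the others, and set
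\begin{equation}
P=\sum\mathcal{M}\mathcal{M}_2^*, \qquad Q=\sum\mathcal{M}\mathcal{M}_1^* .
\end{equation}
We use the gauge $\epsilon\cdot p=0$, in which the photon polarization sum has
denominators depending only on $s$.
The spin sums give polynomials in the invariants, since terms odd in the
Levi-Civita tensor cancel between the two signs of the azimuth.
By Eq.~(\ref{crossed}), the common denominator is a function of $x$ times a
function of $y$.
Because $\mathcal{M}_2^*$ has no $x$ line, the resonance poles of $P$ in $x$ all
come from $\mathcal{M}$ and none lies above the real axis.
Its other poles are real or remote.
The same holds for $Q$ in $y$.
We can then take for $V_1$ and $V_2$ the polynomials of bounded degree divided
by the respective denominators.
The order depends only on the list of diagrams, and it plays the role that $2J$
plays in the method of moments.

We now state our results.
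Choose $0<h\le1$ and let
\begin{equation}
\rho=h+\sqrt{1+h^2}, \qquad \tau_0=\frac{a}{D}\Bigl(h+\frac1h\Bigr).
\end{equation}

(i) {\it For every background of order $n$ and all $|\tau|\ge\tau_0$,}
\begin{equation}
|F(\tau)| \le (2\varepsilon+\varepsilon^2)\,Y, \qquad
\varepsilon=\rho^{\,n+2}\,e^{-a}.
\label{main}
\end{equation}
The right-hand side contains no coupling, phase, mass, width, or fit fraction.
For $h=1$ and $a=\tau D/2$ we have
$\varepsilon=(1+\sqrt2)^{n+2}e^{-\tau D/2}$.

(ii) {\it Let $\mathcal{M}=\sum_j G_j\widehat{\mathcal{M}}_j$ be a background
with any number of diagrams, in which the scalar propagator $G_j$ of the $x$ or
$y$ line is replaced by an arbitrary function that is analytic with
${\rm Im}\,G_j>0$ in the upper half-plane and continuous up to the box.
Put $G_j=1$ if there is no such line.
If each $\sum\widehat{\mathcal{M}}_i\widehat{\mathcal{M}}_j^*$ has order $m$ in
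$\xi$ and in $\eta$, then for $|\tau|\ge\tau_0$}
\begin{equation}
|F(\tau)| \le \rho^{\,m+3}\,e^{-a}\Bigl(\sum_j\sqrt{Y_j}\Bigr)^2 ,
\label{dressed}
\end{equation}
{\it where $Y_j$ is the yield of diagram $j$ alone.}
The positivity of ${\rm Im}\,G_j$ is what the K\"all\'en--Lehmann representation
gives, so energy-dependent widths and threshold cusps are included.
Here the exponent does not grow with the number of resonances.

(iii) {\it Let $\tau D=cn$ with $c>0$ fixed.
If $c>1$, then $h$ and $a$ can be chosen so that the bound (\ref{main})
decreases exponentially with $n$.
If $c<1$, there are backgrounds of order $n$ for which $I$ is, uniformly on the
box, exponentially close to either of}
\begin{equation}
\cos^2\frac{\tau(u-u_0)}{2}, \qquad
\left[\frac{\sin[\tau(u-u_0)/2]}{\tau(u-u_0)/2}\right]^2 .
\label{fake}
\end{equation}
Thus $n/D$ is the exact limiting frequency at large $n$.
It is already reached by contact terms, and resonances do not raise it, however
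narrow they are.

Since $F(-\tau)=F(\tau)^*$, we take $\tau\ge\tau_0$ in the proofs.
They rest on the following inequalities, valid for every $r$ of order $n$ and
every $G$ as in (ii):
\begin{align}
\Bigl|\int_{-1}^1 g\,r\,d\xi\Bigr| &\le \rho^{\,n+2}e^{-a}\int_{-1}^1|r|\,d\xi,
\label{L1}\\
\Bigl|\int_{-1}^1 g\,G\,r\,d\xi\Bigr| &\le
\rho^{\,n+3}e^{-a}\int_{-1}^1|G\,r|\,d\xi .
\label{L2}
\end{align}
To derive them, we move the contour to the circular arc $\mathcal{C}$ from $-1$
through $ih$ to $1$, which crosses no singularity.
On this arc $\zeta=\zeta_1+i\zeta_2$ satisfies
$\zeta_1^2+\zeta_2^2+(1/h-h)\zeta_2=1$ and $0\le\zeta_2\le h$.
Hence
\begin{equation}
\ln|g| = -a+\zeta_2\bigl[2a\zeta_2+a(1/h-h)-\kappa\bigr]\le -a ,
\label{garc}
\end{equation}
because $\kappa\ge a(h+1/h)$.

It remains to control $r$ on the arc.
We use a Blaschke product, as in the classical Bernstein--Walsh
lemma\cite{Walsh}.
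(See Ref.~\refcite{KNT} for related inequalities for rational functions.)
The point here is that the estimate is uniform in the positions of the poles.
The variable $w=\sqrt{(\zeta-1)/(\zeta+1)}$ maps the sphere cut along $[-1,1]$
onto ${\rm Re}\,w>0$.
The upper half-plane goes to the first quadrant, $\zeta=\infty$ goes to $w=1$,
and $\mathcal{C}$ goes to the ray $\arg w=\alpha$ with $\cot\alpha=h$.
Note that
\begin{equation}
v\equiv\tan(\alpha/2)=1/\rho, \qquad \sqrt2-1\le v<1 .
\end{equation}
The poles $w_j$ of $r\,d\zeta/dw$ in ${\rm Re}\,w>0$ are among the images of the
poles of $r$ and a double pole at $w=1$, which comes from
$d\zeta/dw=4w/(1-w^2)^2$.
Let $B=\prod_j b_j$ with $b_j=(w-w_j)/(w+w_j^*)$.
Writing $\beta_j=-\arg w_j$ and $R_j=(|w|^2+|w_j|^2)/(2|w||w_j|)\ge1$, we have
on the ray
\begin{equation}
|b_j|^2=\frac{R_j-\cos(\alpha+\beta_j)}{R_j+\cos(\alpha-\beta_j)}
\ge\left(\frac{v+v_j}{1+v\,v_j}\right)^2, \qquad v_j=\tan\frac{\beta_j}{2}.
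\label{blaschke}
\end{equation}
Indeed, the fraction increases with $R_j$, as $\cos\alpha\cos\beta_j>0$, and the
last expression is its value at $R_j=1$.

For a pole with ${\rm Im}\,\zeta\le0$ or at infinity, $v_j\ge0$, and so
$|b_j|\ge v$.
This is the step that uses causality.
For a pole with ${\rm Im}\,\zeta\ge2$, the segment $[-1,1]$ subtends an angle
$2\arg w_j\le2\arctan\frac12$, so that $-v_j\le\sqrt5-2<0.24$.
The condition $(v+v_j)/(1+vv_j)\ge v^2$ is equivalent to
$-v_j\le v/(1+v+v^2)$, and the latter quantity exceeds $0.26$.
Thus $|b_j|\ge v^2$ for such a pole, and altogether
$|B|\ge\rho^{-(n+2)}$ on the ray.

Now put $w=e^\lambda$ and $\Phi(\lambda)=B\,r\,w\,d\zeta/dw$.
This function is bounded and analytic in the strip
$|{\rm Im}\,\lambda|\le\pi/2$.
Since $|B|=1$ on the edges, the integral of $|\Phi|$ along either edge equals
$\int_{-1}^1|r|\,d\xi$.
Inside the strip, $\Phi$ is the Poisson integral of its edge values, with a
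kernel that is positive, translation invariant, and of total weight one.
The integral of $|\Phi|$ along ${\rm Im}\,\lambda=\alpha$ therefore cannot exceed
the common edge value, and
\begin{equation}
\int_{\mathcal{C}}|r|\,|d\zeta|\le\rho^{\,n+2}\int_{-1}^1|r|\,d\xi .
\label{arc}
\end{equation}
Together with Eq.~(\ref{garc}), this proves Eq.~(\ref{L1}).

For Eq.~(\ref{L2}) we may replace $G(\zeta)$ by $G(\zeta+i\delta)$ and let
$\delta\to0^+$ at the end.
Then $\ln G$ is analytic on the closed upper half-plane, with $0<\arg G<\pi$.
Let $U$ be the bounded harmonic function in the strip that equals $\ln|G(\xi)|$
on both edges.
It is even in ${\rm Im}\,\lambda$, so it has a conjugate $\widetilde U$ that
vanishes for real $\lambda$.
This conjugate is bounded, because the edge values of $U$ have a bounded
derivative.
The function $O=e^{U+i\widetilde U}$ is bounded and analytic, with $|O|=|G|$ on
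both edges.

Consider $H=\ln G-U-i\widetilde U$ for $0<{\rm Im}\,\lambda<\pi/2$.
Its real part vanishes on ${\rm Im}\,\lambda=\pi/2$, so it extends by reflection
to $0<{\rm Im}\,\lambda<\pi$.
There ${\rm Im}\,H$ is bounded, and its boundary values are those of $\arg G$,
apart from the point $\lambda=0$ and its mirror image.
By the maximum principle, $0\le{\rm Im}\,H\le\pi$.
Thus $H$ is constant or maps this strip into itself, and the Schwarz--Pick lemma
gives $|H'|\le1/\sin({\rm Im}\,\lambda)$.
On ${\rm Im}\,\lambda=\alpha$ it follows that
\begin{equation}
\ln\frac{|G|}{|O|}={\rm Re}\,H\le\int_\alpha^{\pi/2}\frac{d\theta}{\sin\theta}
=\ln\rho .
\end{equation}
Repeating the argument for Eq.~(\ref{arc}) with $O\Phi$ in place of $\Phi$
proves Eq.~(\ref{L2}).

We can now prove (i).
By Eq.~(\ref{L1}), the functional $r\mapsto\int g\,r\,d\xi$ has norm at most
$\varepsilon$ on the subspaces $V_1$ and $V_2$ of $L^1[-1,1]$.
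The Hahn--Banach theorem then gives functions $e_1,e_2$ with
$|e_i|\le\varepsilon$ such that $\int(g-e_i)\,r\,d\xi=0$ for all $r\in V_i$.
Integrating $P$ first over $\xi$ and $Q$ first over $\eta$, we obtain the exact
sum rule
\begin{equation}
\int_{\rm box}d\xi\,d\eta\;[g(\xi)-e_1(\xi)]\,[g(\eta)-e_2(\eta)]\;I=0 ,
\end{equation}
which is a two-channel analogue of the vanishing of the high Legendre moments.
Its weight differs from $g(\xi)g(\eta)$ by at most
$2\varepsilon+\varepsilon^2$, because $|g|\le1$.
Since $I\ge0$, Eq.~(\ref{main}) follows.
The separate sizes of $P$ and $Q$ never enter, so large cancellations between
diagrams do not weaken the bound.

For (ii), consider one term
$I_{ij}=G_iG_j^*\sum\widehat{\mathcal{M}}_i\widehat{\mathcal{M}}_j^*$.
If $G_j$ does not depend on $x$, we apply Eq.~(\ref{L1}) or (\ref{L2}) to the
$\xi$ integral.
Otherwise $G_j$ does not depend on $y$, and we apply it to the $\eta$ integral.
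In both cases the contribution to $|F|$ is at most
$\rho^{\,m+3}e^{-a}\int|I_{ij}|$.
The Cauchy--Schwarz inequality gives $\int|I_{ij}|\le\sqrt{Y_iY_j}$, and the sum
over $i,j$ is Eq.~(\ref{dressed}).

For (iii), take $a=\kappa h/(1+h^2)$ with $\kappa=cn$.
Then
\begin{equation}
\ln\varepsilon=(n+2)\,{\rm arcsinh}\,h-\frac{cnh}{1+h^2},
\end{equation}
and for $c>1$ the coefficient of $n$ is negative when $h$ is small.
For $c<1$, let $T_\mu(\xi)$ be the Chebyshev series of $e^{i\mu\xi}$ truncated
at degree $\lfloor n/2\rfloor$, with $|\mu|\le\kappa/2$.
Cauchy's estimate bounds the $l$th coefficient by
$2R^{-l}e^{\kappa(R-1/R)/4}$ for any $R>1$.
Choosing $R$ so close to 1 that $c(R-1/R)/2<\ln R$ makes the truncation error
exponentially small in $n$, uniformly in $\mu$ and $\xi$.

The gauge-invariant contact term
$\mathcal{M}_0=\bar u_N(p')\gamma^\nu u_N(p)
(k_\nu\epsilon_\sigma-k_\sigma\epsilon_\nu)p^\sigma$
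has a spin sum proportional to $-t_2(k\cdot p)^2$, which is constant on the box.
We normalize this constant to one and multiply $\mathcal{M}_0$ by either of the
polynomials
\begin{equation}
{\rm Re}\bigl[T_{\kappa/2}(\xi)T_{\kappa/2}(\eta)\bigr], \qquad
\frac1\kappa\int_{-\kappa/2}^{\kappa/2}d\mu\;T_\mu(\xi)T_\mu(\eta).
\end{equation}
The resulting $I$ has degree at most $n$ in each variable and approaches the
corresponding pattern in Eq.~(\ref{fake}).
The first pattern has
$F(\tau)/Y\ge\frac1{16}\bigl(\int_{-1}^1e^{-a\xi^2}d\xi\bigr)^2$, which is only
as small as $1/a$.
The second is a fake $KN$ band of full width $2.78\,D/(cnM_{KN})$ in mass.
This completes the proofs.

Next, we discuss what Eq.~(\ref{main}) means for a mass spectrum.
Fold $f$ with a Gaussian of any width $\sigma$ in $u$, and split its Fourier
integral at $|\tau|=\tau_0$.
The result is a function with no frequency above $\tau_0$, plus a remainder
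bounded everywhere by $(2\varepsilon+\varepsilon^2)Y/(\sqrt{2\pi}\sigma)$.
The remainder is thus nowhere higher than the peak that a fraction
$2\varepsilon+\varepsilon^2$ of the events would make if they all had the same
mass.
Since the phase $e^{-i\tau u}$ is common to all boxes, the inequality can also
be integrated with any positive weight over $s,t_1,t_2$ and the box centers, at
fixed $D$.
It therefore holds for any beam spectrum.
A uniform average over the centers gives a taper that is flat wherever the
boundary is more than $2D$ away in $x$ and $y$.

The taper itself is necessary.
At the largest $K\overline{K}$ mass, $W-m_N$, the nucleon is at rest in the
c.m.\ frame and the range of $u$ shrinks to the point $m_K^2+m_NW$.
A hypothetical, very narrow scalar meson just below this mass would put nearly
all of its events in an arbitrarily narrow $KN$ peak.
For a neutron at $E_\gamma=2.3$~GeV, the energy used in Ref.~\refcite{ONL05},
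this peak would lie at 1.545~GeV.
Hence no bound that is uniform in masses and widths can hold for the untapered
distribution.

One may now ask how weak a true $\Theta$ must be before a background can imitate
it.
We take an incoherent band through the center of the box,
\begin{equation}
I_\Theta=\frac{Y_\Theta}{2\pi}\,\frac{\gamma}{(\xi+\eta)^2+\gamma^2}, \qquad
\gamma=\frac{M_\Theta\Gamma_\Theta}{D},
\end{equation}
whose yield in the box tends to $Y_\Theta$ as $\gamma\to0$.
Over the whole plane, the integral in Eq.~(\ref{F}) equals
$Y_\Theta\sqrt{\pi/8a}\,\langle e^{-\gamma|\kappa+\sqrt a Z|}\rangle$, where the
average is over a standard normal variable $Z$.
The region outside the box contributes at most $Y_\Theta e^{-a}/a$.
Jensen's inequality then gives
\begin{equation}
|F_\Theta(\tau)|\ge c_\Theta Y_\Theta, \qquad
c_\Theta=\sqrt{\frac{\pi}{8a}}\;e^{-\gamma\sqrt{\kappa^2+a}}-\frac{e^{-a}}{a}.
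\end{equation}
Suppose that this band plus a background of order $n$ has the same $f(u)$ and
the same $Y$ as another background of order $n$.
Applying Eq.~(\ref{main}) to both backgrounds, we find for $c_\Theta>0$
\begin{equation}
\frac{Y_\Theta}{Y}\le\frac{2(2\varepsilon+\varepsilon^2)}{c_\Theta}.
\label{limit}
\end{equation}

As an illustration, consider $\gamma n\to K^+K^-n$ at $E_\gamma=2.3$~GeV.
We center the box on the configuration in which all three particles move
perpendicular to the beam, with c.m.\ energies $E_K=0.600$~GeV and
$E_N=1.007$~GeV, so that $M_{KN}=1.54$~GeV.
For $D=0.13$~GeV$^2$ these energies vary by at most $D/2W=0.0285$~GeV.
Fixing $t_1$ and $t_2$ gives $q_{1z}=\delta E_K$ and $p'_z=-1.41\,\delta E_N$.
The transverse momenta of $K$, $N$, and $\overline{K}$ then stay within
$[0.28,0.39]$, $[0.27,0.44]$, and $[0.36,0.54]$~GeV.
They always form a triangle, so the box is physical.

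We take $h=1$ and $\kappa=2a$.
For $\Gamma_\Theta=1$~MeV, the width assumed in Ref.~\refcite{ONL05}, the choice
$n=40$ and $a=60$ gives $\varepsilon\approx1.05\times10^{-10}$ and
$c_\Theta\approx0.019$.
By Eq.~(\ref{limit}), no background of this order can imitate a signal with
$Y_\Theta/Y>3\times10^{-8}$.
For $\Gamma_\Theta=5$~MeV, $n=10$, and $a=25$, we get
$\varepsilon\approx5.4\times10^{-7}$ and $c_\Theta\approx0.0064$, and the limit
is $4\times10^{-4}$.
These numbers refer to exact distributions.
An experiment must still resolve $F_\Theta$ against its counting errors and
finite resolution, and interference of the $\Theta$ with the background would
change $F_\Theta$.

We have thus shown that the conclusion of Refs.~\refcite{ONL05} and
\refcite{ONL06} holds, away from the edge of phase space, for all tree-level
backgrounds of a given order.
It does not rely on the tensor mesons being weak or broad.
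The same argument applies to three-body decays with two ordinary channels, such
as $B^+\to D^0\overline{D}{}^0K^+$, where the phase space density is constant.
The result has two limitations.
First, the widths it excludes decrease as $1/n$, and by (iii) this is
unavoidable.
For the box above, the large-$n$ scale is about $0.23~{\rm GeV}/n$, so the bound
says little about a resolution-limited peak of 21~MeV, such as that of
Ref.~\refcite{CLAS03}, unless the order is low.
Second, loop effects such as triangle singularities and $KN$ rescattering lie
outside the class considered here.
A violation of Eq.~(\ref{main}) would rule out every background of order $n$,
but it would not by itself establish an exotic pole.

\begin{thebibliography}{99}

\bibitem{LEPS03}
LEPS Collaboration, T.~Nakano {\it et al.},
{\it Phys. Rev. Lett.} {\bf 91}, 012002 (2003).

\bibitem{CLAS03}
CLAS Collaboration, S.~Stepanyan {\it et al.},
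{\it Phys. Rev. Lett.} {\bf 91}, 252001 (2003).

\bibitem{CLAS06}
CLAS Collaboration, B.~McKinnon {\it et al.},
{\it Phys. Rev. Lett.} {\bf 96}, 212001 (2006).

\bibitem{LEPS25}
T.~Nakano {\it et al.}, {\it Acta Phys. Pol. B} {\bf 56}, 3-A13 (2025).

\bibitem{Xu26}
Y.~Xu {\it et al.}, arXiv:2611.17904.

\bibitem{DKST04}
A.~R. Dzierba, D.~Krop, M.~Swat, S.~Teige, and A.~P. Szczepaniak,
{\it Phys. Rev. D} {\bf 69}, 051901 (2004).

\bibitem{And69}
E.~W. Anderson {\it et al.}, {\it Phys. Lett.} {\bf 29B}, 136 (1969).

\bibitem{Hicks05}
K.~Hicks {\it et al.}, hep-ph/0411265.

\bibitem{ONL05}
Y.~Oh, K.~Nakayama, and T.-S.~H. Lee, hep-ph/0511198.

\bibitem{ONL06}
Y.~Oh, K.~Nakayama, and T.-S.~H. Lee,
{\it Phys. Rep.} {\bf 423}, 49 (2006), hep-ph/0412363.

\bibitem{Titov04}
A.~I. Titov {\it et al.}, nucl-th/0410098.

\bibitem{MO10}
A.~Mart\'{\i}nez Torres and E.~Oset, arXiv:1003.1098.

\bibitem{BaBar09}
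BaBar Collaboration, B.~Aubert {\it et al.},
{\it Phys. Rev. D} {\bf 79}, 112001 (2009).

\bibitem{LHCb}
LHCb Collaboration, R.~Aaij {\it et al.},
{\it Phys. Rev. D} {\bf 92}, 112009 (2015);
{\it Phys. Rev. Lett.} {\bf 117}, 082002 (2016);
arXiv:2009.00025.

\bibitem{Toll56}
J.~S. Toll, {\it Phys. Rev.} {\bf 104}, 1760 (1956).

\bibitem{FKM94}
V.~S. Fadin, V.~A. Khoze, and A.~D. Martin,
{\it Phys. Rev. D} {\bf 49}, 2247 (1994);
K.~Melnikov and O.~Yakovlev, {\it Phys. Lett. B} {\bf 324}, 217 (1994).

\bibitem{Walsh}
J.~L. Walsh, {\it Interpolation and Approximation by Rational Functions in the
Complex Domain} (American Mathematical Society, 1935).

\bibitem{KNT}
S.~Kalmykov, B.~Nagy, and V.~Totik, arXiv:1610.06706.

\end{thebibliography}

\end{document}
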